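\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\X}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loss}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\binit}{\widehat\beta^{\,\mathrm{init}}}
\newcommand{\Cinit}{C_{\mathrm{init}}}
\newcommand{\bmin}{\beta^*_{\min}}
\newcommand{\normiM}[1]{\lVert#1\rVert_{\mathrm{M},\infty}}
\newcommand{\normzM}[1]{\lVert#1\rVert_{\mathrm{M},2}}

\title{A short proof of sign recovery in high-dimensional\\ heteroscedastic mean regression}
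\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermann and Holzmann studied the adaptive LASSO with pseudo Huber loss under heteroscedastic, heavy-tailed errors, and stated two theorems on its sign-consistency and its rate in the $\ell_\infty$ norm. We give a short proof which uses only Chernoff's bound and Brouwer's fixed point theorem. For initial estimators with an $\ell_2$ guarantee we recover their theorem in full, and obtain the fast rate without their condition on the inverse Gram matrix and without the restriction $s\le\log p$. For initial estimators with an $\ell_\infty$ guarantee we show that the theorem is false as printed, since its beta-min condition is too weak by a factor $\sqrt s$, and we prove it with this factor restored.
\end{abstract}

\noindent{\small\textit{Keywords.}\quad adaptive LASSO, beta-min condition, fixed point argument, Huber loss function, robust high-dimensional regression, sign recovery}

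\section{Introduction}

Robust loss functions make sparse regression possible when the errors have few moments. If the errors are also skewed and depend on the covariates, a robust loss no longer targets the conditional mean, and the resulting bias need not be sparse. This complicates the analysis of variable selection.

We work in the linear model
\begin{equation}\label{eq:model}
Y_i=\X_i^\top\beta^*+\eps_i,\qquad i=1,\dots,n,
\end{equation}
where the pairs $(\X_i,\eps_i)$ are independent copies of $(\X,\eps)\in\R^p\times\R$ and $\E[\eps\mid\X]=0$. The vector $\beta^*$ has $s$ nonzero entries.

\citet{FLW} and \citet{SZF} obtained $\ell_1$ and $\ell_2$ rates for the LASSO with Huber loss by letting the robustification parameter vary with $n$ and $p$, in the spirit of \citet{Catoni}. For iteratively reweighted versions and bounded conditional variances, \citet{PSZ} proved oracle properties by means of restricted strong convexity. Selection with the adaptive LASSO of \citet{Zou} under light tails was analyzed by \citet{ZGB} and \citet{GBZ}.

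Our subject is the work of \citet{HH}, henceforth HH, on the adaptive LASSO with pseudo Huber loss. Their proof, the only one we know of, follows the primal-dual witness method \citep{Wainwright,LW} and takes eighteen lemmas. It restricts the problem to a ball, expands around the minimizer of the population loss, establishes restricted strong convexity, and inverts a random integrated Hessian. It then controls the terms which arise because the population minimizer has the wrong support.

In this paper we replace these steps by one estimate. Up to an error of order $r=(\log(p)/n)^{1/2}$, a fixed linear transform of the score at $\beta^*+\Delta$ equals $-\Delta$, uniformly over a cube of vectors $\Delta$ with the true support. The coordinates of this estimate on the support produce a solution of the optimality conditions together with its $\ell_\infty$ rate. The remaining coordinates are exactly what dual feasibility requires. This proves Theorem~2 of HH under fewer assumptions. Their Theorem~1 cannot be proved as printed. We give a counterexample, and prove the theorem under a beta-min condition which the example shows to be of the right order.

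The individual devices are known. Solving the optimality conditions inside a cube by a fixed point theorem goes back at least to \citet{RWRY} and \citet{FanLv}. Expanding at $\beta^*$ and treating the bias as part of the score is done in \citet{SZF} and \citet{PSZ}. Projecting covariates out of the score is familiar from debiasing \citep{ZZ}. The counterexample combines a design as in \citet[Example~6.1 of the arXiv version]{GBZ} with the symmetry argument of \citet{Wainwright}. Our contribution is to combine these devices so that no random matrix has to be inverted and the nonlinearity is controlled by a single envelope.

Section~\ref{sec:estimator} defines the estimator, Section~\ref{sec:results} states the results and Section~\ref{sec:conclusions} concludes. The proofs are in Section~\ref{sec:proofs}. The supplement extends Theorem~\ref{thm:inf} to sample sizes below $s^2\log p$, which the lemmas of HH do not reach. It is not needed for anything else.

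\section{The estimator: pseudo Huber loss with adaptive weights}\label{sec:estimator}

For $\alpha>0$ let $l_\alpha(x)=2\alpha^{-2}\big(\sqrt{1+\alpha^2x^2}-1\big)$. Given $\lambda>0$ and an initial estimator $\binit$, the estimator $\widehat\beta$ minimizes
\begin{equation}\label{eq:objective}
F(\beta)=\loss(\beta)+\lambda\sum_{k=1}^p w_k|\beta_k|,\qquad
\loss(\beta)=\frac1n\sum_{i=1}^n l_\alpha\big(Y_i-\X_i^\top\beta\big),
\end{equation}
over $\R^p$, where $w_k=\max\{1/|\binit_k|,1\}$. We put $\infty\cdot0=0$, so that an infinite weight forces $\beta_k=0$.

Let $S$ be the support of $\beta^*$, and assume $s=|S|\ge1$ and $p\ge2$. We write
\[
r=\Big(\frac{\log p}{n}\Big)^{1/2},\qquad \bmin=\min_{k\in S}|\beta_k^*|,\qquad \Sigma=\E[\X\X^\top].
\]
The vectors in $\R^p$ which vanish outside $S$ form the space $\R^S$. Index sets as subscripts select subvectors and submatrices, and $e_j$ is the $j$th unit vector. The spectral norm is $\normzM{\cdot}$, and $\normiM{\cdot}$ is the largest $\ell_1$ norm of a row.

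\section{Sign recovery and rates in the $\ell_\infty$ norm}\label{sec:results}

Our assumptions on the model are those of HH.

\begin{assumption}\label{ass}\hfill
\begin{itemize}
\item[(i)] There are $m\in\{2,3\}$ and $q>1$ with $\E\big[\E[|\eps|^m\mid\X]^q\big]\le C_\eps$.
\item[(ii)] All eigenvalues of $\Sigma$ lie in $[c_{\mathrm l},c_{\mathrm u}]$, where $c_{\mathrm l}>0$.
\item[(iii)] $\Prob(|v^\top\X|\ge t)\le2\exp\big(-t^2/(2c_{\mathrm{sub}}^2)\big)$ for all unit vectors $v$ and all $t\ge0$.
\end{itemize}
\end{assumption}

\begin{remark}[Constants]
Throughout, $\alpha\simeq r$ means that $\alpha/r$ lies between two arbitrary positive constants. The letters $C,c,K$ denote positive constants which depend only on these two, on Assumption~\ref{ass} and on the constant $\Cinit\ge1$ below. The values of $C$ and $c$ may change from line to line. As in the lemmas of HH, $\lambda\simeq x$ means $A_1x\le\lambda\le A_2x$ with $A_1$ sufficiently large, and a hypothesis with $\gtrsim$ is required with a sufficiently large constant, which may depend on $A_2$. No constant depends on $n$, $p$, $s$ or $\beta^*$.
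\end{remark}

The first result concerns initial estimators with
\begin{equation}\label{eq:initinf}
\|\binit-\beta^*\|_\infty\le\Cinit\,r .
\end{equation}
Its beta-min condition involves
\[
\kappa=1+\normiM{\Sigma_{SS}^{-1}}+\normiM{\Sigma_{S^cS}\Sigma_{SS}^{-1}}+s/\sqrt n .
\]
By Assumption~\ref{ass}(ii), $\kappa\le C\sqrt s$ whenever $n\ge s$.

\begin{theorem}[Initial $\ell_\infty$ bound]\label{thm:inf}
In model \eqref{eq:model} let Assumption~\ref{ass} hold, and take $\alpha\simeq r$ and $\lambda\simeq r^2$. Suppose that $n\gtrsim s\log p$ and $\bmin\gtrsim\kappa\,r$, for which $\bmin\gtrsim\sqrt s\,r$ suffices. Then, outside an event of probability at most $C/p^2$, the bound \eqref{eq:initinf} implies that \eqref{eq:objective} has a unique minimizer $\widehat\beta$, and that
\begin{equation}\label{eq:conclusion}
\sign(\widehat\beta)=\sign(\beta^*)\qquad\text{and}\qquad\|\widehat\beta-\beta^*\|_\infty\le C\,r .
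\end{equation}
\end{theorem}

The second result asks only for
\begin{equation}\label{eq:inittwo}
\|\binit-\beta^*\|_2\le\Cinit\sqrt s\,r .
\end{equation}

\begin{theorem}[Initial $\ell_2$ bound]\label{thm:two}
In model \eqref{eq:model} let Assumption~\ref{ass} hold, and take $\alpha\simeq r$ and
\[
\lambda\simeq|\overline S|^{1/2}\,r^2,\qquad\text{where}\quad\overline S=\big\{k:\ |\binit_k|>\Cinit\,r\big\}.
\]
Suppose that $n\gtrsim s^2\log p$ and $\bmin\gtrsim s\,r$. Then, outside an event of probability at most $4/p^2$, the bound \eqref{eq:inittwo} implies that \eqref{eq:objective} has a unique minimizer, and that it satisfies \eqref{eq:conclusion}.
\end{theorem}

The following example shows that the beta-min conditions $\bmin\gtrsim\sqrt s\,r$ and $\bmin\gtrsim s\,r$ cannot be lowered in general.

\begin{proposition}[Failure of sign recovery]\label{prop:counter}
Let $s<p$, $s\le n$, $t>0$ and $0<b\le1$. With $N_1,\dots,N_p,\eps$ independent and standard normal, let $\X$ have the coordinates
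\[
X_k=N_k\quad(k\ne s+1),\qquad X_{s+1}=N_{s+1}+s^{-1/2}(N_1+\dots+N_s).
\]
Take $\beta^*=t(e_1+\dots+e_s)$ and $\binit=\beta^*+b\,e_{s+1}$. Then $\Sigma_{SS}$ is the identity and Assumption~\ref{ass} holds with absolute constants. If $\min\{t,1\}<\sqrt s\,b$, then for any fixed $\alpha,\lambda>0$ the probability that a minimizer of \eqref{eq:objective} has the signs of $\beta^*$ is at most $1/2$.
\end{proposition}

\begin{remark}[Comparison with HH]
Theorem~\ref{thm:two} contains both parts of their Theorem~2. They assume an $\ell_1$ bound in addition to \eqref{eq:inittwo}, and obtain \eqref{eq:conclusion} if $\normiM{\Sigma_{SS}^{-1}}\le C$. Without this condition they require $s\le\log p$ and obtain the slower rate $\sqrt s\,r$. None of these restrictions is needed. Proposition~\ref{prop:counter} with $b=\sqrt s\,r$ shows that the conditions on $\bmin$ and on $n$ are of the right order.

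Their Theorem~1 asserts \eqref{eq:conclusion} for any initial estimator satisfying \eqref{eq:initinf}, provided that $\normiM{\Sigma_{SS}^{-1}}\le C$, $n\gtrsim s\log p$ and $\bmin\gtrsim r$. This is false. Whatever constant $B$ is used in the beta-min condition, Proposition~\ref{prop:counter} with $b=r$, $t=Br$, $s>B^2$ and large $p$ and $n$ is a counterexample. The lemmas from which they derive the theorem do require more, namely $n\gtrsim s^2\log p$ (their Lemma~8) and $\bmin\gtrsim\sqrt s\,r$ (their Lemmas~11 and~13). Theorem~\ref{thm:inf} keeps the printed sample size and restores only the factor $\sqrt s$. It gives the printed statement whenever $\normiM{\Sigma_{S^cS}\Sigma_{SS}^{-1}}$ and $s^2/n$ are bounded.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

At $\beta^*$ the mean of the score is of order $\alpha\simeq r$ in every direction, which is the order of its fluctuations. The minimizer of the population loss, and with it the question of its support, can therefore be left out of the analysis. The factor $\sqrt s$ in the beta-min condition has a different source. It comes from the shrinkage of the active coefficients, which correlated inactive covariates pick up. Whether a computable initial estimator satisfies \eqref{eq:initinf} under Assumption~\ref{ass} and $n\gtrsim s\log p$ is not addressed here.

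\section{Proofs: Main steps}\label{sec:proofs}

\subsection{Outline}

\begin{enumerate}
\item \textit{(Preparations)}. Section~\ref{sec:prep} introduces the score and $p$ directions in which to test it, and records a Chernoff bound.
\item \textit{(Uniform expansion)}. Lemma~\ref{lem:score} linearizes the score in these directions.
\item \textit{(Fixed point)}. The deterministic Lemma~\ref{lem:fixed} turns this expansion into \eqref{eq:conclusion}. The theorems follow in Section~\ref{sec:thms} by inserting the tuning parameters.
\end{enumerate}

\subsection{Preparations}\label{sec:prep}

\subsubsection{The score}

Write $\Pn$ for the average over the sample. Let $\psi(x)=l_\alpha'(x)/2=x(1+\alpha^2x^2)^{-1/2}$ and
\[
z(\Delta)=-\tfrac12\nabla\loss(\beta^*+\Delta)=\Pn\big[\X\,\psi(\eps-\X^\top\Delta)\big].
\]
Since $\psi'(x)=(1+\alpha^2x^2)^{-3/2}$, we have $0\le1-\psi'(x)\le\min\{1,\frac32\alpha^2x^2\}\le\min\{1,2\alpha|x|\}$. Hence
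\begin{equation}\label{eq:psi}
|\psi(x)|\le\min\{|x|,1/\alpha\},\qquad|\psi(x)-x|\le\alpha x^2,
\end{equation}
and for every real $u$,
\begin{equation}\label{eq:rem}
\psi(\eps-u)=\psi(\eps)-u+R,\qquad|R|\le|u|\min\{1,2\alpha(|\eps|+|u|)\}.
\end{equation}

\subsubsection{The directions}

Let $\Gamma$ be a symmetric $p\times p$ matrix with $\Gamma_{SS}$ invertible. For $j=1,\dots,p$ define $v_j(\Gamma)$ as the unique $v\in\R^p$ with
\begin{equation}\label{eq:v}
v_{S^c}=(e_j)_{S^c},\qquad(\Gamma v)_S=(e_j)_S .
\end{equation}
The vectors $v_j(\Gamma)$, $j\in S$, are the columns of $\Gamma_{SS}^{-1}$ and form a basis of $\R^S$. For $j\notin S$, the part of $v_j(\Gamma)$ on $S$ is $-\Gamma_{SS}^{-1}\Gamma_{Sj}$. In both cases
\begin{equation}\label{eq:dual}
v_j(\Gamma)^\top\Gamma\Delta=\Delta_j\qquad\text{for all }\Delta\in\R^S .
\end{equation}
We abbreviate $v_j=v_j(\Sigma)$. By Assumption~\ref{ass}(ii),
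\begin{equation}\label{eq:vnorm}
\|v_j\|_2\le C,\qquad\|(v_j)_S\|_1\le\min\{\kappa,C\sqrt s\}.
\end{equation}

\subsubsection{Moments and deviations}

We call $Z$ sub-Gaussian if $\E\exp(cZ^2)\le C$. This is preserved under averages of any length, by Jensen's inequality. By Assumption~\ref{ass}(i), $\E[\eps^2\mid\X]\le1+\E[|\eps|^m\mid\X]$ is bounded in $L^q$. H\"older's inequality thus gives, with a smaller $c$,
\begin{equation}\label{eq:moment}
\E\big[(1+\eps^2)\exp(cZ^2)\big]\le C\qquad\text{for every sub-Gaussian function $Z$ of $\X$.}
\end{equation}

\begin{lemma}\label{lem:chernoff}
Let $W$ be a function of $(\X,\eps)$ with $|\E W|\le Ar$ and $\E[W^2e^{r|W|}]\le A$. Then $|\Pn W|\le(2A+4)r$ with probability at least $1-2/p^4$.
\end{lemma}

\begin{proof}
The inequality $e^x\le1+x+x^2e^{|x|}$ gives $\E e^{\pm rW}\le e^{2Ar^2}$. By Markov's inequality, $\Prob(\pm\Pn W>(2A+4)r)\le e^{-4nr^2}=p^{-4}$.
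\end{proof}

\subsection{A uniform expansion of the score}

\begin{lemma}\label{lem:score}
Let Assumption~\ref{ass} hold, $\alpha\simeq r$ and $n\gtrsim\log p$. There is a constant $K\ge1$ such that, with probability at least $1-4/p^2$,
\[
|v_j^\top z(\Delta)+\Delta_j|\le Kr\qquad\text{for all $j$ and all $\Delta\in\R^S$ with $\|\Delta\|_\infty\le1/s$.}
\]
\end{lemma}

\begin{proof}
Fix $j$. The variables $V=v_j^\top\X$ and $U=s^{-1}\sum_{k\in S}|X_k|$ are sub-Gaussian. For every $\Delta$ in the cube, $u=\X^\top\Delta$ satisfies $|u|\le U$, and $\E[Vu]=\Delta_j$ by \eqref{eq:dual}. Thus \eqref{eq:rem} gives
\[
v_j^\top z(\Delta)+\Delta_j=\Pn[V\psi(\eps)]-\big(\Pn[Vu]-\E[Vu]\big)+\Pn[VR].
\]
As $\|\Delta\|_1\le1$, the absolute value is at most $|\Pn W|+\max_{k\in S}|\Pn W_k'|+\Pn W''$, where
\[
W=V\psi(\eps),\qquad W_k'=VX_k-\E[VX_k],\qquad W''=|V|\,U\min\{1,2\alpha(|\eps|+U)\}.
\]
These variables do not depend on $\Delta$, and each satisfies the hypotheses of Lemma~\ref{lem:chernoff} with a constant $A$. Indeed, $\E[\eps\mid\X]=0$, \eqref{eq:psi} and \eqref{eq:moment} give
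\[
|\E W|=\big|\E[V(\psi(\eps)-\eps)]\big|\le\alpha\,\E[|V|\eps^2]\le Cr,\qquad
\E[W^2e^{r|W|}]\le\E\big[\eps^2V^2e^{(r/\alpha)|V|}\big]\le C .
\]
Next, $\E W_k'=0$ and $0\le\E W''\le2\alpha\,\E[|V|U(|\eps|+U)]\le Cr$. Finally, $|W_k'|\le C+V^2+X_k^2$ and $W''\le V^2+U^2$, so their exponential moment condition holds once $r$ is below a small constant. A union bound over these $p(s+2)\le2p^2$ variables completes the proof.
\end{proof}

\subsection{Solving the optimality conditions}

\begin{lemma}\label{lem:fixed}
Let $K\ge1$, and let $\bar v_j=v_j(\Gamma)$ for some $\Gamma$ as in \eqref{eq:v}. Suppose that
\begin{equation}\label{eq:H}
|\bar v_j^\top z(\Delta)+\Delta_j|\le Kr\quad\text{for all $j$ and all $\Delta\in Q=\{\Delta\in\R^S:\|\Delta\|_\infty\le3Kr\}$.}
\end{equation}
Suppose also that $\|\binit-\beta^*\|_\infty\le b$, where
\begin{equation}\label{eq:cond}
\bmin>2\max\{b,Kr\},\qquad\lambda>4Kbr,\qquad\lambda\max_j\|(\bar v_j)_S\|_1\le r\min\{\bmin,1\}.
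\end{equation}
Then $F$ has a unique minimizer $\widehat\beta$, with $\sign(\widehat\beta)=\sign(\beta^*)$ and $\|\widehat\beta-\beta^*\|_\infty\le2Kr$.
\end{lemma}

\begin{proof}
The weights satisfy $w_k\le2/\min\{\bmin,1\}$ on $S$ and $w_k\ge1/b$ off $S$. Define $\pi\in\R^S$ by $\pi_k=\frac12\lambda w_k\sign(\beta_k^*)$ for $k\in S$. The last condition in \eqref{eq:cond} gives $|\bar v_j^\top\pi|\le r$. Hence, by \eqref{eq:H}, the continuous functions
\[
T_j(\Delta)=\Delta_j+\bar v_j^\top\big(z(\Delta)-\pi\big),\qquad j=1,\dots,p,
\]
are bounded in absolute value by $2Kr$ on $Q$.

In particular, $(T_j)_{j\in S}$ maps $Q$ into itself. By Brouwer's theorem it has a fixed point $\Delta$, and $\|\Delta\|_\infty\le2Kr<\bmin$. So $\widehat\beta=\beta^*+\Delta$ has the signs of $\beta^*$. Write $z=z(\Delta)$. Since $z-\pi$ is orthogonal to the basis $(\bar v_j)_{j\in S}$ of $\R^S$, we have $z_S=\pi_S$. For $j\notin S$ it follows from \eqref{eq:v} that $z_j=T_j(\Delta)$. Altogether,
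\[
2z_k=\lambda w_k\sign(\widehat\beta_k)\quad(k\in S),\qquad2|z_k|\le4Kr<\lambda w_k\quad(k\notin S).
\]
Consequently, for every $h\in\R^p$,
\[
F(\widehat\beta+h)-F(\widehat\beta)=\big(\loss(\widehat\beta+h)-\loss(\widehat\beta)+2z^\top h\big)+\sum_{k=1}^p\big(\lambda w_k|\widehat\beta_k+h_k|-2z_k(\widehat\beta_k+h_k)\big).
\]
All terms on the right are nonnegative, so $\widehat\beta$ is a minimizer.

If $\widehat\beta+h$ is another one, all terms vanish. This forces $h\in\R^S$ and, as $l_\alpha$ is strictly convex, $\X_i^\top h=0$ for all $i$. Rescale $h$ so that $\|h\|_\infty=3Kr$. Then $z(h)=z(0)$, and \eqref{eq:H} at $h$ and at $0$ yields $\|h\|_\infty\le2Kr$, a contradiction.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:thms}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
As $n\gtrsim s^2\log p$, we have $3Kr\le1/s$. So Lemma~\ref{lem:score} provides \eqref{eq:H} with $\Gamma=\Sigma$, on an event which involves neither $\lambda$ nor the weights. Take $b=\Cinit\sqrt s\,r$. The first condition in \eqref{eq:cond} follows from $\bmin\gtrsim sr$.

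We count $\overline S$ as in \citet{ZGB}. From $\bmin>2b$ we get $S\subseteq\overline S$, and \eqref{eq:inittwo} gives $|\overline S\setminus S|\le s$. Therefore $\lambda\simeq\sqrt s\,r^2$, which yields the second condition. By \eqref{eq:vnorm}, the third holds if $\min\{\bmin,1\}\gtrsim sr$, and this is what we assumed. Now apply Lemma~\ref{lem:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Take $b=\Cinit r$. Since $\kappa\le C\sqrt s$, the hypotheses give $\min\{\bmin,1\}\gtrsim\kappa r$. Together with $\lambda\simeq r^2$, this implies \eqref{eq:cond} for any directions with $\|(\bar v_j)_S\|_1\le C\kappa$. If $3Kr\le1/s$, we conclude from Lemmas~\ref{lem:score} and~\ref{lem:fixed} and from \eqref{eq:vnorm}.

Otherwise $n<9K^2s^2\log p\le p^a$ for a constant $a$, and we use Lemma~\ref{lem:loo} of the supplement in place of Lemma~\ref{lem:score}. It provides \eqref{eq:H} with its own constant $K'$, because $3K'\sqrt s\,r\le1$ places the cube inside the Euclidean unit ball.
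\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

On the span of $s^{-1/2}(e_1+\dots+e_s)$ and $e_{s+1}$, the matrix $\Sigma$ acts as $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. On the orthogonal complement it is the identity. This gives Assumption~\ref{ass}. With $\mu=\min\{t,1\}$, the weights are $1/\mu$ on $S$, and $w_{s+1}=1/b$.

As $n\ge s$, the restriction of $F$ to $\R^S$ is almost surely strictly convex. Its minimizer $\beta^*+\Delta$ is a function of $(\X_{i,S},\eps_i)_{i\le n}$. By the definition of $X_{s+1}$,
\[
z_{s+1}(\Delta)=s^{-1/2}\sum_{k\in S}z_k(\Delta)+\zeta,\qquad\zeta=\frac1n\sum_{i=1}^nN_{i,s+1}\,\psi(\eps_i-\X_i^\top\Delta).
\]
The variable $\zeta$ is symmetric, because the $N_{i,s+1}$ are independent of $(\X_{i,S},\eps_i)_{i\le n}$.

A minimizer of $F$ with the signs of $\beta^*$ must equal $\beta^*+\Delta$. Its optimality conditions state that $2z_k(\Delta)=\lambda/\mu$ for $k\in S$ and $2z_{s+1}(\Delta)\le\lambda/b$. They force $2\zeta\le\lambda(1/b-\sqrt s/\mu)<0$, which has probability at most $1/2$. \qed

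\appendix

\section{Supplement: Sample sizes below $s^2\log p$}

For these sample sizes we use the directions $\widehat v_j=v_j(\widehat\Sigma)$, where $\widehat\Sigma=\Pn[\X\X^\top]$. This removes the middle term in the proof of Lemma~\ref{lem:score}. The randomness of $\widehat v_j$ is handled by the classical leave-one-out identity for least squares; see \citet{ElKaroui} for leave-one-out arguments in robust regression.

We quote one standard fact \citep[Remark~5.40]{Vershynin}. Let $\xi_1,\dots,\xi_N$ be independent copies of $\xi\in\R^d$, and let $y^\top\xi$ be sub-Gaussian uniformly over unit vectors $y$. Then for $t\ge0$, with probability at least $1-2e^{-ct^2}$,
\begin{equation}\label{eq:cov}
\Big\|\frac1N\sum_{i=1}^N\xi_i\xi_i^\top-\E[\xi\xi^\top]\Big\|_{\mathrm M,2}\le\max\{\delta,\delta^2\},\qquad\delta=\frac{C\sqrt d+t}{\sqrt N},
\end{equation}
where $C$ and $c$ depend only on the sub-Gaussian constants.

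\begin{lemma}\label{lem:loo}
Let Assumption~\ref{ass} hold, $\alpha\simeq r$, $n\gtrsim s\log p$ and $n\le p^a$ for a constant $a$. There is a constant $K'\ge1$ such that, with probability at least $1-C/p^2$, the matrix $\widehat\Sigma_{SS}$ is invertible and, for all $j$,
\[
\|(\widehat v_j)_S\|_1\le C\kappa,\qquad|\widehat v_j^\top z(\Delta)+\Delta_j|\le K'r\quad\text{for all $\Delta\in\R^S$ with $\|\Delta\|_2\le1$.}
\]
The constants may depend on $a$.
\end{lemma}

\begin{proof}
Fix $j$. By a union bound it suffices to prove the claims for this $j$ with high probability, by which we mean probability at least $1-C/p^3$. Put $\eta=((s+\log p)/n)^{1/2}$. Both $\eta$ and $r$ are below a small constant.

\smallskip
\noindent\textit{Step 1: An envelope for $a_i=\X_i^\top\widehat v_j$.}
Let $\widehat\Sigma^{(i)}=\widehat\Sigma-\X_i\X_i^\top/n$ and $J=S\cup\{j\}$. Apply \eqref{eq:cov} with $t^2=C\log p$ to the full sample and to the $n\le p^a$ samples with one observation removed. With high probability,
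\[
\normzM{(\Gamma-\Sigma)_{JJ}}\le C\eta\qquad\text{for all }\Gamma\in\{\widehat\Sigma,\widehat\Sigma^{(1)},\dots,\widehat\Sigma^{(n)}\}.
\]
The eigenvalues of each $\Gamma_{SS}$ then lie in $[c,C]$. By \eqref{eq:v}, the difference $v_j(\Gamma)-v_j$ lies in $\R^S$ and equals $\Gamma_{SS}^{-1}((\Sigma-\Gamma)v_j)_S$ there, so its Euclidean norm is at most $C\eta$. In particular $\|(\widehat v_j)_S\|_1\le\kappa+C\sqrt s\,\eta\le C\kappa$.

Similarly, $v_j(\widehat\Sigma^{(i)})-\widehat v_j\in\R^S$ equals $(\widehat\Sigma^{(i)}_{SS})^{-1}\X_{i,S}\,a_i/n$. Hence
\[
\X_i^\top v_j(\widehat\Sigma^{(i)})=a_i\Big(1+\tfrac1n\X_{i,S}^\top(\widehat\Sigma^{(i)}_{SS})^{-1}\X_{i,S}\Big),
\qquad\text{so that}\qquad|a_i|\le|\X_i^\top v_j|+|\X_i^\top\delta_i|,
\]
where $\delta_i=v_j(\widehat\Sigma^{(i)})-v_j$. Setting $\delta_i=0$ if $\widehat\Sigma^{(i)}_{SS}$ is singular, we see that $\delta_i$ is independent of $\X_i$. Assumption~\ref{ass}(iii) and the Cauchy--Schwarz inequality therefore give, with high probability,
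\[
|\X_i^\top\delta_i|\le C\eta\min\big\{\sqrt{\log p},\ \|\X_{i,S}\|_2\big\}\qquad\text{for all }i.
\]
Since $\eta^2\min\{\log p,s\}\le2sr^2\le1$, we arrive at
\begin{equation}\label{eq:envelope}
|a_i|\le Z_i:=C\big(1+|\X_i^\top v_j|+s^{-1/2}\|\X_{i,S}\|_2\big)\qquad\text{for all }i.
\end{equation}
The $Z_i$ are independent copies of a function $Z$ of $\X$, which is sub-Gaussian by Jensen's inequality. All bounds of this step hold on an event $G$ of high probability which depends only on the covariates.

On $G$, with $u_i=\X_i^\top\Delta$ and the remainders $R_i$ from \eqref{eq:rem}, the identity \eqref{eq:dual} gives
\begin{equation}\label{eq:split}
\widehat v_j^\top z(\Delta)+\Delta_j=\frac1n\sum_{i=1}^na_i\psi(\eps_i)+\frac1n\sum_{i=1}^na_iR_i .
\end{equation}

\smallskip
\noindent\textit{Step 2: The first sum.}
Given the covariates, the errors are independent and the $a_i$ are fixed. On $G$, the inequality $e^x\le1+x+x^2e^{|x|}$, \eqref{eq:psi} and \eqref{eq:envelope} yield
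\[
\E\big[e^{\pm ra_i\psi(\eps_i)}\bigm|\X_1,\dots,\X_n\big]\le1+Cr^2\,\E[\eps_i^2\mid\X_i]\,e^{CZ_i}.
\]
The right-hand sides are independent, and have means at most $1+Cr^2$ by \eqref{eq:moment}. Thus $\E\big[\one_G\exp\big(\pm r\sum_ia_i\psi(\eps_i)\big)\big]\le e^{Cnr^2}=p^C$. By Markov's inequality, the first sum in \eqref{eq:split} is at most $Cr$ in absolute value with high probability.

\smallskip
\noindent\textit{Step 3: The second sum.}
Choose $L=C\sqrt{\log(1/r)}$ such that $\Prob(Z>L)\le r^4$. Let $\widetilde Z=Z\,\one\{Z\le L\}$. Let $\theta=1$ if $Z>L$, and $\theta=\min\{1,2\alpha|\eps|\}$ otherwise. By \eqref{eq:rem} and \eqref{eq:envelope},
\begin{equation}\label{eq:two}
|a_iR_i|\le Z_i\theta_i|u_i|+2\alpha\widetilde Z_iu_i^2 .
\end{equation}

We have $\theta\le1$ and $\theta^2\le4\alpha^2\eps^2+\one\{Z>L\}$. So \eqref{eq:moment} and the Cauchy--Schwarz inequality give $\E[\theta^2(Z^2+Z^4)e^{cZ^2}]\le Cr^2$ for a small $c$. Hence Lemma~\ref{lem:chernoff} applies to $W=cZ^2\theta^2/r$, and $\Pn[Z^2\theta^2]\le Cr^2$ with high probability. On $G$ we also have $n^{-1}\sum_iu_i^2\le C$ for all $\Delta\in\R^S$ with $\|\Delta\|_2\le1$. By the Cauchy--Schwarz inequality, the first term in \eqref{eq:two} has average at most $Cr$.

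For the second term, apply \eqref{eq:cov} to $\xi=(\widetilde Z/L)^{1/2}\X_S$. This vector is sub-Gaussian because $\widetilde Z\le L$, and $\normzM{\E[\xi\xi^\top]}\le C/L$. With high probability, therefore,
\[
\frac1n\sum_{i=1}^n\widetilde Z_iu_i^2\le C+CL\eta\qquad\text{for all $\Delta\in\R^S$ with $\|\Delta\|_2\le1$.}
\]
Finally, $n\le p^a$ implies $\log(1/r)\le C\log p$, so that
\[
L^2\eta^2=C\log(1/r)\,(s/n+r^2)\le Csr^2+Cr^2\log(1/r)\le C .
\]
As $\alpha\le Cr$, the second term in \eqref{eq:two} also has average at most $Cr$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Catoni(2012)]{Catoni}
Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 1148--1185.

\bibitem[El~Karoui(2013)]{ElKaroui}
El Karoui, N. (2013). Asymptotic behavior of unregularized and ridge-regularized high-dimensional robust regression estimators: rigorous results. arXiv:1311.2445.

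\bibitem[Fan et~al.(2017)]{FLW}
Fan, J., Li, Q. and Wang, Y. (2017). Estimation of high dimensional mean regression in the absence of symmetry and light tail assumptions. \textit{J. R. Stat. Soc. Ser. B} 79, 247--265.

\bibitem[Fan and Lv(2011)]{FanLv}
Fan, J. and Lv, J. (2011). Nonconcave penalized likelihood with NP-dimensionality. \textit{IEEE Trans. Inform. Theory} 57, 5467--5484.

\bibitem[Hermann and Holzmann(2020)]{HH}
Hermann, P. and Holzmann, H. (2020). Support estimation and sign recovery in high-dimensional heteroscedastic mean regression. arXiv:2011.01591. Theorem and lemma numbers refer to the version with this title.

\bibitem[Loh and Wainwright(2017)]{LW}
Loh, P.-L. and Wainwright, M.~J. (2017). Support recovery without incoherence: a case for nonconvex regularization. \textit{Ann. Statist.} 45, 2455--2482.

\bibitem[Pan et~al.(2021)]{PSZ}
Pan, X., Sun, Q. and Zhou, W.-X. (2021). Iteratively reweighted $\ell_1$-penalized robust regression. \textit{Electron. J. Stat.} 15, 3287--3348.

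\bibitem[Ravikumar et~al.(2011)]{RWRY}
Ravikumar, P., Wainwright, M.~J., Raskutti, G. and Yu, B. (2011). High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence. \textit{Electron. J. Stat.} 5, 935--980.

\bibitem[Sun et~al.(2020)]{SZF}
Sun, Q., Zhou, W.-X. and Fan, J. (2020). Adaptive Huber regression. \textit{J. Amer. Statist. Assoc.} 115, 254--265.

\bibitem[van~de~Geer et~al.(2011)]{GBZ}
van de Geer, S., B\"uhlmann, P. and Zhou, S. (2011). The adaptive and the thresholded Lasso for potentially misspecified models (and a lower bound for the Lasso). \textit{Electron. J. Stat.} 5, 688--749. arXiv:1001.5176.

\bibitem[Vershynin(2012)]{Vershynin}
Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \textit{Compressed Sensing: Theory and Applications}, 210--268. Cambridge University Press. arXiv:1011.3027.

\bibitem[Wainwright(2009)]{Wainwright}
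Wainwright, M.~J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \textit{IEEE Trans. Inform. Theory} 55, 2183--2202.

\bibitem[Zhang and Zhang(2014)]{ZZ}
Zhang, C.-H. and Zhang, S.~S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \textit{J. R. Stat. Soc. Ser. B} 76, 217--242.

\bibitem[Zhou et~al.(2009)]{ZGB}
Zhou, S., van de Geer, S. and B\"uhlmann, P. (2009). Adaptive Lasso for high dimensional regression and Gaussian graphical modeling. arXiv:0903.2515.

\bibitem[Zou(2006)]{Zou}
Zou, H. (2006). The adaptive lasso and its oracle properties. \textit{J. Amer. Statist. Assoc.} 101, 1418--1429.

\end{thebibliography}

\end{document}
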